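\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\bs}{\setminus}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\li}{\ell^\infty}

\begin{document}

\title[A Hartogs theorem for differentiable functions]{A Hartogs theorem for differentiable functions and the failure of the smooth Banach--Stone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real Banach space containing $\li(\fc^{++})$ and let $1\le p\le\infty$. We prove that every Banach space-valued $C^p$ function defined outside a bounded weakly closed subset of $G$ has a unique $C^p$ extension to $G$, and that the algebra $C^p(G)$ has a real homomorphism which is not a point evaluation. Thus an infinite dimensional Banach space need not be diffeomorphic to the complement of a point, and a Banach space of nonmeasurable cardinality need not be smoothly realcompact. We also construct two nonisomorphic Banach spaces whose algebras of $C^p$ functions are isomorphic. All results are proved in ZFC.
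\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification.} Primary 46E25, 46T20, 47B38; Secondary 46B26, 58B10.}
\thanks{{\em Key words and phrases.} Algebras of differentiable functions, biseparating maps, smooth realcompactness, smooth negligibility, Hartogs extension.}
\maketitle

Let $X$ be an open subset of a real Banach space $G$, let $E$ be a Banach space and let $1\le p\le\infty$. We write $C^p(X,E)$ for the space of $p$ times continuously Fr\'echet differentiable maps from $X$ to $E$, and $C^p(X)$ when $E=\R$. A linear operator between such spaces is {\em separating} if it takes functions with disjoint cozero sets to functions with disjoint cozero sets. It is {\em biseparating} if it also has a separating inverse. Algebra isomorphisms are the basic examples of biseparating maps, and a central aim of the theory is to recover the underlying sets from them, as in the Banach--Stone theorem. For open subsets of Euclidean spaces and finite $p$, Araujo \cite{Ar} proved that biseparating maps are weighted compositions with diffeomorphisms and are automatically continuous. Garrido, Jaramillo and Prieto \cite{GJP} recovered a Banach manifold from its algebra of smooth functions when the model space has smooth bump functions. Assuming a bump function with bounded derivatives on $G$, Leung and Wang \cite{LW} attached a support map to every separating operator on $C^p(X,E)$, and used it to represent the continuous ones.

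Many classical Banach spaces, including $\ell^1$ and $\li$, have no $C^1$ bump function \cite{DGZ}. For arbitrary Banach spaces one is led to the following questions.
\begin{enumerate}
\item Is $G$ {\em smoothly realcompact}? That is, is every nonzero algebra homomorphism $C^p(G)\to\R$ the evaluation at a point of $G$?
\item Does the algebra $C^p(X)$ determine $X$ up to diffeomorphism? In particular, does $C^p(G)$ determine $G$ up to isomorphism?
\item If $G$ is infinite dimensional, is $G\bs\{0\}$ diffeomorphic to $G$?
\end{enumerate}
In (1) the cardinality of $G$ is assumed to be nonmeasurable, since a countably complete free ultrafilter on $\Gamma$ gives a trivial counterexample on $\ell^2(\Gamma)$. With this proviso the answer is positive for separable spaces, for spaces that admit a continuous linear injection into some $c_0(\Gamma)$, and for spaces with smooth partitions of unity; see \cite{ABK, AdR, GGJ, KMS} and \cite[Chapter IV]{KM}. Question (3) was answered positively by Bessaga \cite{Be} for Hilbert spaces, by Dobrowolski \cite{Do} for spaces that inject into some $c_0(\Gamma)$, and by Azagra \cite{Az} for spaces with a smooth, not necessarily equivalent, norm; see also \cite{AD}. As far as we know, all three questions have remained open in general.

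In this paper we show that the answer to each of them is negative, for every $p$ and without additional set theoretic axioms. Let $\fc$ be the cardinality of the continuum. Questions (1) and (3) have negative answers for {\em every} Banach space $G$ that contains $\li(\fc^{++})$ (Theorem \ref{hom} and Corollary \ref{exotic}). In fact, differentiable functions on such a space obey an analogue of the extension theorem of Hartogs: they extend uniquely across points, compact sets and closed balls (Theorem \ref{hartogs}). It follows that $G$ has continuum many open subsets which are homeomorphic to $G$ and pairwise nondiffeomorphic. By contrast, homotopy equivalent open subsets of $\ell^2$ are diffeomorphic \cite{BK, EE}. As for (2), the algebra $C^p(X)$ does not even detect whether $X$ is simply connected (Corollary \ref{loop}), and two nonisomorphic Banach spaces can have isomorphic algebras of $C^p$ functions (Theorem \ref{BS}).

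Everything rests on Theorem \ref{star}: a differentiable function on $\li(I)$ takes the same value at $0$ as at the unit vector $e_i$ for all but at most $\fc$ indices $i$. The closest earlier results that we know concern $c_0(I)$. Analytic functions on that space depend on countably many coordinates, which underlies Josefson's counterexample to the Levi problem \cite{Jo} and obstructs the real analytic version of (3); see \cite{Do}. By work of H\'ajek \cite{Ha}, $C^2$ functions on $c_0(I)$ depend locally on countably many coordinates. Without analytic continuation, however, local information does not propagate, and the conclusion of Theorem \ref{star} is false for $C^\infty$ functions on $c_0(I)$. A global argument is therefore required.

The paper is arranged as follows. In \S 1 we prove a combinatorial result on finitely additive measures. In \S 2 it is combined with Ekeland's variational principle to give Theorem \ref{star}. The Hartogs theorem and its geometric consequences are obtained in \S 3. In \S 4 we show that all differentiable functions on certain subspaces of $\li(P)$ extend canonically to $\li(P)$, which produces homomorphisms that are not evaluations. In \S 5 we find two nonisomorphic subspaces of this kind in the same $\li(P)$.

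\section{Null sets for families of measures}

Cardinals are identified with initial ordinals. Throughout the paper,
\[ \kappa=\fc^+,\qquad \lambda=\fc^{++},\qquad S=\{\delta<\kappa:\ \delta \text{ has cofinality }\omega\}.\]
A {\em club} is a closed unbounded subset of $\kappa$. We use the following standard facts \cite{Je}. An intersection of at most $\fc$ clubs is a club, and every club meets $S$. The limit points of an unbounded subset of $\kappa$ form a club. If $b:S\to\kappa$ is any map, then so do the ordinals $\al<\kappa$ such that $b(\delta)<\al$ for all $\delta\in S$ with $\delta<\al$. Finally, every infinite regular cardinal $\theta$ has an {\em almost disjoint family} of size $\theta^+$, that is, $\theta^+$ unbounded subsets with pairwise bounded intersections. (Choose recursively $\theta^+$ maps $\theta\to\theta$, each eventually larger than each earlier one, and transfer their graphs from $\theta\times\theta$ to $\theta$.)

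By a {\em measure} on a set we mean a finite, nonnegative, finitely additive measure defined on all of its subsets. In a family of sets whose pairwise intersections are null, only countably many members can have positive measure.

The use of an almost disjoint family at ordinals of countable cofinality in the next proof is borrowed from Shelah's work on saturated ideals \cite{Sh}.

\begin{lem}\label{tail}
Let $(\nu_\gamma)_{\gamma\in S}$ be measures on $\kappa$ that vanish on bounded sets. There is a club $C$ such that $S\cap C$ is the union of sets $A_t$, $t\in\R$, with $\nu_\gamma(A_t)=0$ for all $\gamma$ and $t$.
\end{lem}

\begin{proof}
Each $\delta\in S$ has at most $\fc^{\aleph_0}=\fc$ countable subsets. Fix an injection $j_\delta$ from the family of these subsets into $\R$. Let $(B_\xi)_{\xi<\kappa^+}$ be an almost disjoint family in $\kappa$, and let $C_\xi$ be the club of limit points of $B_\xi$. For $\delta\in S\cap C_\xi$, choose a countable set $s_{\xi\delta}\subseteq B_\xi\cap[0,\delta)$ with supremum $\delta$. Put
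\[ A_{\xi t}=\{\delta\in S\cap C_\xi:\ j_\delta(s_{\xi\delta})=t\},\qquad t\in\R.\]
If $\xi\ne\eta$ and $\delta\in A_{\xi t}\cap A_{\eta t}$, then $s_{\xi\delta}=s_{\eta\delta}\subseteq B_\xi\cap B_\eta$, so that $\delta\le\sup(B_\xi\cap B_\eta)$. Hence $A_{\xi t}\cap A_{\eta t}$ is bounded. It follows that for each pair $(\gamma,t)$ there are only countably many $\xi$ with $\nu_\gamma(A_{\xi t})>0$. There are $\kappa$ pairs, so some $\xi<\kappa^+$ satisfies $\nu_\gamma(A_{\xi t})=0$ for all $\gamma$ and $t$. Take $C=C_\xi$ and $A_t=A_{\xi t}$.
\end{proof}

The following proposition is related to the disjointification lemmas of Rosenthal \cite{Ro} and Kupka \cite{Ku}. Those results select one large set of indices. We need to cover almost all indices by few sets, so that the conclusion can be applied to $\fc$ families of measures at once.

\begin{prop}\label{free}
Let $(\mu_\delta)_{\delta\in S}$ be measures on $\kappa$. There are a club $C$ and a family $\cD$ of at most $\fc$ subsets of $\kappa$ such that for every $\delta\in S\cap C$, some $D\in\cD$ satisfies
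\[ \delta\in D\quad\text{and}\quad \mu_\delta(D\bs\{\delta\})=0.\]
\end{prop}

\begin{proof}
The function $\al\mapsto\mu_\delta([0,\al))$ is bounded and nondecreasing on $\kappa$. Since $\kappa$ has uncountable cofinality, it is constant from some $b(\delta)>\delta$ onwards. Thus the measure $\nu_\delta(A)=\mu_\delta(A\cap[b(\delta),\kappa))$ vanishes on bounded sets. Let $C_1$ and $(A_t)$ be given by Lemma \ref{tail} for these measures. Let $C_0$ be the club of all $\al$ such that $b(\delta)<\al$ whenever $\delta\in S$ and $\delta<\al$.

Define $c:S\to\omega_1$ by recursion so that
\begin{equation}\label{past}
\mu_\delta(\{\beta\in S:\ \beta<\delta,\ c(\beta)=c(\delta)\})=0,\qquad \delta\in S.
\end{equation}
This is possible because, once $c$ is defined below $\delta$, only countably many of its fibers there have positive $\mu_\delta$-measure.

Set $C=C_0\cap C_1$ and let $\cD$ consist of the sets $C_0\cap c^{-1}(i)\cap A_t$, where $i<\omega_1$ and $t\in\R$. Any $\delta\in S\cap C$ lies in such a set $D$. The part of $D$ below $\delta$ is $\mu_\delta$-null by (\ref{past}). Since $D\subseteq C_0$, the part of $D$ above $\delta$ is contained in $A_t\cap[b(\delta),\kappa)$, whose $\mu_\delta$-measure is $\nu_\delta(A_t)=0$.
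\end{proof}

\section{Differentiable functions on $\li(I)$}

For $A\subseteq I$, we regard $\li(A)$ as the subspace of $\li(I)$ of functions vanishing outside $A$. The indicator of $A$ is $\one_A$, and $e_i=\one_{\{i\}}$. If $\psi\in\li(I)^*$, then $|\psi|(A)=\|\psi_{|\li(A)}\|$ defines a measure on $I$. G\^ateaux derivatives are understood to be bounded linear functionals.

We use Ekeland's variational principle \cite{Ek} in the following form. If $\vp$ is continuous and bounded below on a Banach space $Z$ and $\ep>0$, then there is $x\in Z$ such that
\begin{equation}\label{ek}
\vp(x)\le\vp(0)\quad\text{and}\quad \vp(z)\ge\vp(x)-\ep\|z-x\|\ \text{ for all } z\in Z.
\end{equation}
Its application to smooth bump functions goes back to Ekeland and Lebourg \cite{EL}.

\begin{lem}\label{flow}
Let $Z$ be a Banach space, let $\psi\in Z^*$, and let $g:Z\to\R$ be a continuous function that vanishes on $\{\psi=1\}$. Suppose that for each $x\in Z$ there is $u\in Z$ such that $\|u\|\le1$, $\psi(u)=1$ and $g(x+tu)-g(x)=o(|t|)$ as $t\to0$. Then $g(0)=0$.
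\end{lem}

\begin{proof}
Given $\ep>0$, choose $x$ as in (\ref{ek}) for the function
\[ \vp(z)=|g(z)-g(0)|+2\ep|1-\psi(z)|,\]
and take $u$ corresponding to $x$. If $\psi(x)\ne1$, then for small $t$ with the sign of $1-\psi(x)$ we have $\vp(x+tu)\le\vp(x)-2\ep|t|+o(|t|)$. This contradicts (\ref{ek}). So $\psi(x)=1$ and $g(x)=0$, whence $|g(0)|=\vp(x)\le\vp(0)=2\ep$.
\end{proof}

\begin{thm}\label{star}
Let $I$ be any set and let $f:\li(I)\to\R$ be continuous and G\^ateaux differentiable. Then $f(e_i)=f(0)$ for all but at most $\fc$ indices $i\in I$.
\end{thm}

\begin{proof}
Otherwise, restricting $f$ to $\li(I')$ for a suitable $I'\subseteq I$, we may assume that $I=\kappa$ and that $f(e_\delta)\ne f(0)$ for all $\delta<\kappa$.

For $x\in\li(\kappa)$ and $\delta<\kappa$, let $x^\delta=x+(1-x(\delta))e_\delta$. This is the vector obtained by changing the $\delta$-th coordinate of $x$ to $1$. For each $x$, apply Proposition \ref{free} to the measures
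\[ |Df(x)|+|Df(x^\delta)|,\qquad \delta\in S,\]
to obtain a club $C_x$ and a family $\cD_x$. Only countably many singletons have positive $|Df(x)|$-measure. After removing an initial segment from $C_x$, we may assume that $|Df(x)|(\{\delta\})=0$ for all $\delta\in C_x$.

There is a closed subspace $Z$ of $\li(\kappa)$ such that $|Z|\le\fc$ and
\[ \one_D\in Z\quad\text{whenever } x\in Z\text{ and } D\in\cD_x.\]
Indeed, let $Z_0=\{0\}$. For $0<\al<\omega_1$, let $Z_\al$ be the closed span of all $x\in\bigcup_{\beta<\al}Z_\beta$ and of the vectors $\one_D$, $D\in\cD_x$, associated with them. The closed span of at most $\fc$ vectors has at most $\fc$ elements, so $Z=\bigcup_{\al<\omega_1}Z_\al$ has at most $\fc$ elements. It is closed because every sequence in $Z$ lies in some $Z_\al$.

Now fix $\delta\in S\cap\bigcap_{x\in Z}C_x$. For $x\in Z$ put
\[ \psi(x)=x(\delta),\qquad g(x)=f(x^\delta)-f(x).\]
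Then $g$ is continuous and vanishes on $\{\psi=1\}$. Given $x\in Z$, choose $D\in\cD_x$ containing $\delta$ such that $D\bs\{\delta\}$ is null for both $|Df(x)|$ and $|Df(x^\delta)|$. The vector $u=\one_D$ belongs to $Z$, and
\[ \|u\|=\psi(u)=1,\qquad Df(x)u=0,\qquad Df(x^\delta)(u-e_\delta)=0.\]
Since $(x+tu)^\delta=x^\delta+t(u-e_\delta)$, we get $g(x+tu)-g(x)=o(|t|)$. By Lemma \ref{flow}, $f(e_\delta)-f(0)=g(0)=0$, a contradiction.
\end{proof}

\noindent{\bf Example.} Let $\chi\in C^\infty(\R)$ be $1$ near $0$, with $\chi(1)=0$. The product $f(x)=\prod_i\chi(x(i))$ is locally finite on $c_0(I)$ and so defines a $C^\infty$ function there. It satisfies $f(0)=1$ and $f(e_i)=0$ for all $i$. Thus Theorem \ref{star} fails for $c_0(I)$ when $|I|>\fc$, and then $f$ has no continuous G\^ateaux differentiable extension to $\li(I)$.

\bigskip

The extensions in the next two sections will be defined point by point. Their smoothness will follow from a routine separable reduction.

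\begin{lem}\label{sep}
Let $(g_l)_{l\in L}$ be real functions on a Banach space $G$. Suppose that $x\mapsto(g_l(x))_{l\in L_0}$ belongs to $C^p(G_0,\li(L_0))$ for every closed separable subspace $G_0\subseteq G$ and every countable $L_0\subseteq L$. Then $x\mapsto(g_l(x))_{l\in L}$ belongs to $C^p(G,\li(L))$.
\end{lem}

\begin{proof}
For each integer $0\le k\le p$, define $A_k(x)(h_1,\dots,h_k)\in\R^L$ to have $l$-th coordinate
\[ \partial_{t_1}\cdots\partial_{t_k}\,g_l(x+t_1h_1+\dots+t_kh_k)\big|_{t=0}.\]
When the vectors lie in $G_0$ and the coordinates are restricted to $L_0$, this is the $k$-th derivative of the map in the hypothesis. In particular, $A_k(x)$ is symmetric and $k$-linear. It suffices to show that $A_k(x)$ is a bounded $k$-linear map into $\li(L)$, that $A_k$ is norm continuous, and that for $k<p$,
\[ \|A_k(x+h)-A_k(x)-A_{k+1}(x)(h,\cdot)\|=o(\|h\|).\]
Each of the norms involved is a supremum over $l\in L$ and over $k$-tuples of unit vectors. A failure of any of the three assertions is therefore witnessed by countably many vectors and countably many coordinates. Placing these in $G_0$ and $L_0$ contradicts the hypothesis.
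\end{proof}

\section{Extension across bounded sets}

From now on a set is called {\em small} if its cardinality is at most $\kappa$. A union of at most $\kappa$ small sets is small, and $\lambda$ is not small.

In this section $G$ is a Banach space containing an isomorphic copy of $\li(\lambda)$. Passing to an equivalent norm, we regard $\li(\lambda)$ as an isometric subspace of $G$. Call an open set $X\subseteq G$ {\em thick} if for each $x\in X$ there is $I\subseteq\lambda$ such that $|I|=\lambda$ and $x+\li(I)\subseteq X$.

\begin{lem}\label{weak}
Every weakly open subset of $G$ is thick.
\end{lem}

\begin{proof}
A weak neighborhood of $x$ contains $x+\bigcap_{j=1}^n\ker\psi_j$ for some functionals $\psi_j\in G^*$. Their restrictions to $\li(\lambda)$ give $n$ measures on $\lambda$. Split $\lambda$ into uncountably many sets of cardinality $\lambda$, and let $I$ be one that is null for all $n$ measures.
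\end{proof}

\begin{lem}\label{ray}
Let $X$ be thick, $f\in C^1(X)$, $x\in X$ and $s\in\R$. There are $\lambda$ indices $\gamma$ such that $x+se_\gamma\in X$ and $f(x+se_\gamma)=f(x)$. In particular, every function in $C^1(G)$ with bounded support is zero.
\end{lem}

\begin{proof}
With $I$ as in the definition, apply Theorem \ref{star} to $z\mapsto f(x+sz)$ on $\li(I)$. For the last assertion take $X=G$ and $s$ large.
\end{proof}

\begin{prop}\label{limit}
Let $f$ be a real $C^1$ function on $\{z\in G:\|z\|>R\}$, where $R>0$. For every $x\in G$ there are a number $\tilde f(x)$ and a small set $M\subseteq\lambda$ such that
\begin{equation}\label{lim}
f(x+se_\gamma)=\tilde f(x)\quad\text{for all }\gamma\in\lambda\bs M\text{ and all } s>R+\|x\|.
\end{equation}
\end{prop}

\begin{proof}
Let $r,s>R+\|x\|$ and $\beta<\lambda$. The affine subspace $x+re_\beta+\li(\lambda\bs\{\beta\})$ lies in the domain of $f$. By Theorem \ref{star},
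\begin{equation}\label{two}
f(x+re_\beta+se_\gamma)=f(x+re_\beta)
\end{equation}
for all but at most $\fc$ indices $\gamma\neq\beta$. There are only $\fc$ pairs $(r,s)$. Hence there is a set $N_\beta\subseteq\lambda$, with $\beta\in N_\beta$ and $|N_\beta|\le\fc$, such that (\ref{two}) holds for all these pairs and all $\gamma\notin N_\beta$. Consequently,
\begin{equation}\label{sym}
f(x+re_\beta)=f(x+se_\gamma)\quad\text{if }\gamma\notin N_\beta\text{ and }\beta\notin N_\gamma.
\end{equation}
The set $M=\bigcup_{\beta<\kappa}N_\beta$ is small. Given $\gamma,\gamma'\in\lambda\bs M$, there is $\beta<\kappa$ outside $N_\gamma\cup N_{\gamma'}$. By (\ref{sym}), $f(x+se_\gamma)=f(x+re_\beta)=f(x+s'e_{\gamma'})$ for all $r,s,s'>R+\|x\|$. Let $\tilde f(x)$ be this common value.
\end{proof}

\begin{thm}\label{hartogs}
Let $G$ be a Banach space containing $\li(\fc^{++})$, let $E$ be any Banach space and let $1\le p\le\infty$. Let $X$ be the complement of a bounded weakly closed subset of $G$ or, more generally, a thick open set with bounded complement. Then every $f\in C^p(X,E)$ has a unique extension in $C^p(G,E)$.
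\end{thm}

\begin{proof}
By Lemma \ref{weak}, $X$ is thick in either case. The difference of two extensions has bounded support, so uniqueness follows from Lemma \ref{ray} after composing with functionals.

Choose $R>0$ so that $X\supseteq\{\|z\|>R\}$. Let $L$ be the unit ball of $E^*$ and regard $E$ as a closed subspace of $\li(L)$. For $l\in L$, let $g_l:G\to\R$ be the function that Proposition \ref{limit} associates with $l\circ f$. Comparing (\ref{lim}) with Lemma \ref{ray}, we see that $g_l=l\circ f$ on $X$.

Let $G_0\subseteq G$ be a closed separable subspace and let $L_0\subseteq L$ be countable. Since $|G_0\times L_0|\le\fc$, there is a single $\gamma<\lambda$ such that
\[ g_l(x)=l(f(x+se_\gamma)),\qquad x\in G_0,\ l\in L_0,\ s>R+\|x\|.\]
Thus $(g_l)_{l\in L_0}$ is a $C^p$ map into $\li(L_0)$ on each ball $\{x\in G_0:\|x\|<s-R\}$, and hence on $G_0$. By Lemma \ref{sep}, $g=(g_l)_{l\in L}$ belongs to $C^p(G,\li(L))$, and it extends $f$. If $\psi\in\li(L)^*$ annihilates $E$, then $\psi\circ g$ vanishes on $X$, so it vanishes on $G$ by Lemma \ref{ray}. Therefore $g$ takes its values in $E$.
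\end{proof}

\begin{cor}\label{exotic}
Let $G$ contain $\li(\fc^{++})$, and let $K$ and $K'$ be bounded weakly closed subsets of $G$.
\begin{enumerate}
\item[(a)] If $K\ne\emptyset$, then $G\bs K$ is not $C^1$ diffeomorphic to any Banach space. In particular, $G\bs\{0\}$ is not $C^1$ diffeomorphic to $G$.
\item[(b)] Every $C^p$ diffeomorphism of $G\bs K$ onto $G\bs K'$ extends to a $C^p$ diffeomorphism of $G$ which maps $K$ onto $K'$.
\item[(c)] There are $\fc$ open subsets of $G$, each homeomorphic to $G$, no two of which are $C^1$ diffeomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Suppose that $h$ is a $C^1$ diffeomorphism of $G\bs K$ onto a Banach space $E$, and let $H\in C^1(G,E)$ extend it. Then $h^{-1}\circ H\in C^1(G,G)$ is the identity on $G\bs K$. By uniqueness it is the identity on $G$. But its range misses $K$.

(b) Extend the diffeomorphism and its inverse to maps $H,H'\in C^p(G,G)$. By uniqueness, $H'\circ H$ and $H\circ H'$ are the identity. Since $H$ is a bijection that maps $G\bs K$ onto $G\bs K'$, it maps $K$ onto $K'$.

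(c) By a theorem of Klee \cite{Kl}, the complement of a compact set in an infinite dimensional normed space is homeomorphic to the whole space. There are $\fc$ pairwise nonhomeomorphic compact metric spaces, and each embeds in $\li\subseteq G$. Apply (b) to their complements.
\end{proof}

The restriction map $C^p(G)\to C^p(G\bs\{0\})$ is thus an algebra isomorphism between the algebras of two nondiffeomorphic sets. The sets can also be made topologically different. In the next statement, a differential $k$-form is a $C^\infty$ map into the Banach space of bounded alternating $k$-linear forms on $G$.

\begin{cor}\label{loop}
The space $G=\li(\fc^{++})$ has a connected open subset $X$ with singular cohomology $H^1(X;\R)\ne0$ such that restriction is an algebra isomorphism of $C^p(G)$ onto $C^p(X)$ for all $1\le p\le\infty$. Moreover, every closed differential form of positive degree on $X$ is exact. Thus de Rham's theorem fails for $X$.
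\end{cor}

\begin{proof}
Split $\lambda$ into sets $I_1$ and $I_2$ of cardinality $\lambda$, and put
\[ \pi(x)=(\|x_{|I_1}\|,\|x_{|I_2}\|),\qquad W=[0,\infty)^2\bs[1,2]^2,\qquad X=\pi^{-1}(W).\]
Then $X$ is open and has bounded complement. If $\|x_{|I_1}\|\notin[1,2]$, then $x+\li(I_2)\subseteq X$, and likewise with the indices interchanged. So $X$ is thick and Theorem \ref{hartogs} applies. Every point of $X$ is joined within $X$ by a ray to the connected set $\{\|x\|>2\}$, so $X$ is connected. The map $(s,t)\mapsto s\one_{I_1}+t\one_{I_2}$ is a continuous right inverse of $\pi:X\to W$, and $W$ retracts onto the boundary of $[0,3]^2$. Hence $X$ retracts onto a topological circle, and $H^1(X;\R)\ne0$.

A closed form on $X$ extends to a form $\omega$ on $G$ by Theorem \ref{hartogs}. Since $d\omega=0$ on $X$, uniqueness gives $d\omega=0$ on $G$. By the Poincar\'e lemma \cite[Chapter V]{La}, a closed form of positive degree on a Banach space is exact.
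\end{proof}

\section{Homomorphisms that are not evaluations}

Let $P$ be a set. A closed subspace $G$ of $\li(P)$ will be called {\em admissible} if it has the following two properties.
\begin{enumerate}
\item[(A)] For every small $M\subseteq P$ there is a linear operator $J_M:\li(M)\to G$ of norm at most $1$ such that $(J_Mv)_{|M}=v$ for all $v$.
\item[(B)] Let $B\subseteq G$, and suppose that for every small $M\subseteq P$ some member of $B$ vanishes on $M$. Then there is a bounded linear operator $U:\li(\kappa)\to G$ such that $Ue_i\in B$ for all $i<\kappa$.
\end{enumerate}
Denote by $\li_\kappa(P)$ the closed subspace of $\li(P)$ formed by the functions with small support. Its analogue for countable supports is a standard example of a Banach space that is not realcompact in its weak topology; see \cite{Ed}.

\begin{lem}\label{G1}
The space $\li_\kappa(P)$ is admissible.
\end{lem}

\begin{proof}
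For (A), extend by zero. For (B), choose $y_i\in B$, $i<\kappa$, recursively so that $y_i$ vanishes on the supports of all $y_j$ with $j<i$. After passing to a subfamily of cardinality $\kappa$, the norms of the $y_i$ are bounded. Define $Uc$ as the pointwise sum $\sum_ic(i)y_i$.
\end{proof}

The second half of the next proof is a transfinite form of an argument from the theory of Boolean functions, which bounds decision tree depth in terms of certificate size and block sensitivity \cite{BBC}.

\begin{prop}\label{cert}
Let $G\subseteq\li(P)$ be admissible and let $f\in C^1(G)$. For every $w\in\li(P)$ there is a small set $M\subseteq P$ such that $f$ is constant on the nonempty set $\{x\in G: x_{|M}=w_{|M}\}$.
\end{prop}

\begin{proof}
These sets are nonempty by (A). Suppose first that $w\in G$. If there is no such $M$, then (B) applies to $B=\{y\in G:f(w+y)\ne f(w)\}$. The resulting function $c\mapsto f(w+Uc)$ on $\li(\kappa)$ contradicts Theorem \ref{star}.

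Now let $w$ be arbitrary. We construct an increasing family of small sets $(M_i)_{i\le\kappa}$, starting with $M_0=\emptyset$ and taking unions at limit ordinals. Given $M_i$ with $i<\kappa$, put $x_i=J_{M_i}(w_{|M_i})$. By the first paragraph there is a small set $M_{i+1}\supseteq M_i$ such that
\begin{equation}\label{agree}
f(z)=f(x_i)\quad\text{whenever } z\in G\text{ and } z=x_i\text{ on } M_{i+1}.
\end{equation}
Let $M=M_\kappa$. It is the disjoint union of the sets $M_{i+1}\bs M_i$, $i<\kappa$. Since $\|x_i\|\le\|w\|$, we may define a bounded linear operator $V:\li(\kappa)\to\li(M)$ by
\[ Vc=c(i)(x_i-w)\quad\text{on } M_{i+1}\bs M_i.\]

Suppose that $x\in G$ agrees with $w$ on $M$. Then $x+J_MVe_i$ agrees with $x_i$ both on $M_i$ and on $M_{i+1}\bs M_i$. By (\ref{agree}), $f(x+J_MVe_i)=f(x_i)$. Theorem \ref{star}, applied to $c\mapsto f(x+J_MVc)$, now shows that $f(x)=f(x_i)$ for all but at most $\fc$ indices $i<\kappa$. The vectors $x_i$ do not depend on $x$. Hence $f$ takes the same value at any two such points $x$.
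\end{proof}

Let $\cA^p(P)$ be the set of all $g\in C^p(\li(P))$ with the following property: for every $w\in\li(P)$ there is a small $M\subseteq P$ such that $g(w')=g(w)$ whenever $w'_{|M}=w_{|M}$. It is a translation invariant algebra that contains all smooth functions of finitely many coordinates.

\begin{prop}\label{iso}
If $G\subseteq\li(P)$ is admissible, then restriction is an algebra isomorphism of $\cA^p(P)$ onto $C^p(G)$.
\end{prop}

\begin{proof}
If $g\in\cA^p(P)$ and $w\in\li(P)$, then $g(w)=g(J_M(w_{|M}))$ for some small $M$. So restriction is injective.

Let $f\in C^p(G)$. For $w\in\li(P)$, choose $M_w$ as in Proposition \ref{cert}, and let $\hat f(w)$ be the corresponding constant value of $f$. Then $\hat f=f$ on $G$, and
\begin{equation}\label{hat}
\hat f(w)=f(J_M(w_{|M}))\quad\text{for every small } M\supseteq M_w.
\end{equation}
Suppose that $w'$ agrees with $w$ on $M_w$, and let $M=M_w\cup M_{w'}$. The vector $J_M(w'_{|M})$ agrees with $w$ on $M_w$, so $\hat f(w')=\hat f(w)$.

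It remains to show that $\hat f$ is $C^p$. A closed separable subspace $W$ of $\li(P)$ has at most $\fc$ elements, so $M=\bigcup_{w\in W}M_w$ is small. By (\ref{hat}), $\hat f_{|W}$ is the composition of $f$ with a bounded linear operator. Lemma \ref{sep}, with $L$ a singleton, completes the proof.
\end{proof}

We keep the notation $\hat f$ for the extension of $f\in C^p(G)$ that belongs to $\cA^p(P)$.

\begin{thm}\label{hom}
Let $H$ be a Banach space containing an isomorphic copy of $\li_\kappa(\lambda)$; for instance, let $H$ contain $\li(\fc^{++})$. For every $1\le p\le\infty$ there is a unital algebra homomorphism $C^p(H)\to\R$ which is not the evaluation at any point of $H$.
\end{thm}

\begin{proof}
Regard $G=\li_\kappa(\lambda)$ as a closed subspace of $H$. By Lemma \ref{G1} and Proposition \ref{iso},
\[ \Phi(f)=\widehat{f_{|G}}(\one_\lambda)\]
defines a unital homomorphism on $C^p(H)$. Suppose that it is the evaluation at $z\in H$. Every $\psi\in H^*$ that annihilates $G$ satisfies $\psi(z)=\Phi(\psi)=0$, so $z\in G$. For $\gamma<\lambda$, let $\psi_\gamma\in H^*$ extend the $\gamma$-th coordinate functional of $G$. The coordinate functionals of $\li(\lambda)$ belong to $\cA^p(\lambda)$, so $z(\gamma)=\Phi(\psi_\gamma)=1$ for every $\gamma$. This is impossible, since $z$ has small support.
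\end{proof}

\noindent{\bf Remarks.}

\noindent(a) The cardinality of $\li(\lambda)$ is $2^{\fc^{++}}$, which is less than any inaccessible cardinal and hence is nonmeasurable.

\noindent(b) For $G=\li_\kappa(\lambda)$, the formula $Tf(x)=\hat f(x+\one_\lambda)$ defines an algebra automorphism of $C^p(G)$. Testing on coordinate functionals shows that there is no $x\in G$ for which $f\mapsto Tf(x)$ is a point evaluation.

\section{Nonisomorphic spaces with isomorphic algebras}

The algebra $\cA^p(P)$ in Proposition \ref{iso} does not depend on $G$. It therefore remains to find two nonisomorphic admissible subspaces of one space $\li(P)$. The second of our spaces is modeled on the space that Johnson and Lindenstrauss \cite{JL} built from an almost disjoint family of sets of integers.

Let $Q$ be a set of cardinality $\lambda^+$ disjoint from $\lambda$, let $(A_\eta)_{\eta\in Q}$ be an almost disjoint family in $\lambda$, and set $P=\lambda\cup Q$. A subset of $\lambda$ is small exactly when it is bounded. Hence for each small $N\subseteq Q$ there is $\al(N)<\lambda$ such that the sets $A_\eta\cap[\al(N),\lambda)$, $\eta\in N$, are pairwise disjoint.

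Let $G_1=\li_\kappa(P)$. Let $G_2$ consist of all $x\in\li(P)$ such that the set $Q_x=\{\eta\in Q:x(\eta)\ne0\}$ is small and
\begin{equation}\label{G2eq}
x(\xi)=\sum_{\eta\in Q}x(\eta)\one_{A_\eta}(\xi)\quad\text{for all sufficiently large }\xi<\lambda.
\end{equation}
The sum has at most one nonzero term when $\xi\ge\al(Q_x)$. For any sequence $(x_n)$ in $G_2$, there is one ordinal beyond which (\ref{G2eq}) holds for all $n$ and the sets $A_\eta$, $\eta\in\bigcup_nQ_{x_n}$, are pairwise disjoint. It follows that $G_2$ is a closed linear subspace of $\li(P)$.

\begin{lem}\label{G2}
The space $G_2$ is admissible.
\end{lem}

\begin{proof}
Let $M\subseteq P$ be small. Choose $\al<\lambda$ with $\al\ge\al(M\cap Q)$ and $M\cap\lambda\subseteq[0,\al)$. For $v\in\li(M)$, let $J_Mv$ be equal to $v$ on $M$, to $v(\eta)$ on $A_\eta\cap[\al,\lambda)$ for each $\eta\in M\cap Q$, and to $0$ elsewhere. This gives (A).

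Let $B$ be as in (B). We choose $y_i\in B$, $i<\kappa$, recursively. Given $y_j$ for $j<i$, let $N_i=\bigcup_{j<i}Q_{y_j}$. Take $\al_i<\lambda$ so that $\al_i\ge\al(N_i)$ and every $y_j$, $j<i$, satisfies the equality in (\ref{G2eq}) for all $\xi\ge\al_i$. Then choose $y_i\in B$ vanishing on the small set $N_i\cup[0,\al_i)$.

We claim that at each point of $P$ at most two of the $y_i$ are nonzero. On $Q$ this is clear, since the sets $Q_{y_i}$ are pairwise disjoint. Suppose that $\xi<\lambda$ and $y_i(\xi)\ne0$. Then $\xi\ge\al_i$, so $\xi$ lies in at most one $A_\eta$ with $\eta\in N_i$. Such an $\eta$ belongs to only one $Q_{y_j}$. By (\ref{G2eq}), there is at most one $j<i$ with $y_j(\xi)\ne0$. This proves the claim.

Pass to a subfamily of cardinality $\kappa$ with bounded norms. By the claim, the pointwise sum $Uc=\sum_ic(i)y_i$ defines a bounded linear operator from $\li(\kappa)$ into $\li(P)$. The set $N=\bigcup_{i}Q_{y_i}$ is small and contains $Q_{Uc}$. There is one ordinal below $\lambda$, larger than $\al(N)$, beyond which (\ref{G2eq}) holds for all $y_i$. Summing over $i$ gives (\ref{G2eq}) for $Uc$. Thus $U$ maps into $G_2$.
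\end{proof}

\begin{thm}\label{BS}
The Banach spaces $G_1$ and $G_2$ are not isomorphic, and no nonempty open subset of one is $C^1$ diffeomorphic to an open subset of the other. Nevertheless, for every $1\le p\le\infty$ the formula
\[ Tf=\hat f_{|G_2}\]
defines an algebra isomorphism, and hence a biseparating map, of $C^p(G_1)$ onto $C^p(G_2)$.

Moreover, there is $y\in G_2$ such that for every compact $K\subseteq G_1$, some $f\in C^p(G_1)$ vanishes near $K$ and satisfies $Tf(y)=1$. In particular, $T$ is discontinuous for the topologies of uniform convergence of functions and their derivatives on compact sets.
\end{thm}

\begin{proof}
That $T$ is an algebra isomorphism follows from Proposition \ref{iso} and Lemmas \ref{G1} and \ref{G2}.

If $x\in G_2$ and $\eta\in Q_x$, then $x(\xi)=x(\eta)$ for all large $\xi\in A_\eta$. So the $\lambda$ functionals $x\mapsto x(\xi)$, $\xi<\lambda$, separate the points of $G_2$. On the other hand, a bounded functional on $G_1$ is nonzero on only countably many of the $\lambda^+$ unit vectors. Hence no set of $\lambda$ functionals separates the points of $G_1$, and the two spaces are not isomorphic. The assertion about open subsets follows, since the derivative of a diffeomorphism is a linear isomorphism.

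Fix $\eta\in Q$ and let $y$ be the indicator of $A_\eta\cup\{\eta\}$. Then $y\in G_2\bs G_1$. If $K\subseteq G_1$ is compact, each point of $K$ differs from $y$ in some coordinate. By compactness there is a finite set $F\subseteq P$ such that $y_{|F}$ is not in the compact set $K_F=\{x_{|F}:x\in K\}$. Choose $\vp\in C^\infty(\R^F)$ that vanishes near $K_F$ and has $\vp(y_{|F})=1$. The function $w\mapsto\vp(w_{|F})$ belongs to $\cA^p(P)$, and its restriction to $G_1$ is the required $f$.
\end{proof}

\noindent{\bf Remark.} All of the examples are nonseparable, and some size is necessary. On $\li$, the function $1/\sum_n2^{-n}x(n)^2$ is $C^\infty$ away from $0$ and has no continuous extension to $0$. We do not know whether $\fc^{++}$ can be replaced by $\omega_1$ in Theorem \ref{hartogs}, and the present method does not decide whether $\li(\omega_1)$ or $\li/c_0$ is smoothly realcompact.

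\end{document}
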